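\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Primes of the form $\lfloor \alpha p+\beta\rfloor$]{Primes of the form $\lfloor \alpha p+\beta\rfloor$ for $\alpha$ outside a set of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analogue of the twin prime conjecture predicts that $\lfloor \alpha p+\beta\rfloor$ is prime for infinitely many primes $p$ whenever $\alpha>0$ is irrational. This is known for Lebesgue almost all $\alpha$. We prove it for all $\alpha$ outside a set of Hausdorff dimension at most $1/10$, and we obtain the expected asymptotic formula outside a set of dimension at most $4/21$. The asymptotic formula also holds almost everywhere with respect to every Ahlfors regular measure, however small its dimension. This goes beyond metric results of Harman and of Li and Pan.
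\end{abstract}

\subjclass[2020]{11J83, 11K55, 11N05, 11N36}
\keywords{Prime pairs, metric number theory, Hausdorff dimension, Dirichlet polynomials}
\maketitle

\section{Introduction and statement of results}

Let $\alpha>0$. For real numbers $u<v$ and $x\geq 2$ put
$$
\pi_\alpha(x;u,v):=\#\big\{(p,q):~p\leq x,~u<q-\alpha p\leq v\big\},
$$
where $p$ and $q$ always denote primes. Thus $\pi_\alpha(x;\beta-1,\beta)$ is the number of $p\le x$ for which $\lfloor \alpha p+\beta\rfloor$ is prime. If $\alpha$ is rational, then $q-\alpha p$ is confined to a discrete set. If $\alpha$ is irrational, one expects that $\pi_\alpha(x;u,v)\to\infty$. Unless $\alpha$ is exceptionally well approximable, one also expects that
\begin{equation}\label{asymp}
\pi_\alpha(x;u,v)\sim (v-u)\frac{x}{(\log x)^2}\qquad\text{for all } u<v .
\end{equation}
This is a binary problem in primes, and sieve methods meet the same parity obstacle as for twin primes.\\

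Small values of $|\alpha p-q|$ were studied by Ramachandra \cite{ram} and Srinivasan \cite{sri}. For every irrational $\alpha$, Harman \cite{h84} solved the problem with one of the primes replaced by a number having at most three prime factors. For two primes there is a metric theory. Harman's Khintchine-type theorem \cite{h88} shows that $|\alpha p-q|$ takes arbitrarily small values for almost all $\alpha$; see also \cite[Chapters 6 and 8]{hbook}. Li and Pan \cite{lp} proved that
$$
\limsup_{x\to\infty}\ \pi_\alpha(x;\beta-1,\beta)\,\frac{(\log x)^2}{x}\geq 1
$$
for almost all $\alpha$. These results refer to Lebesgue measure. They leave open whether the exceptional set has full dimension, and whether it contains the middle third Cantor set or all badly approximable numbers. We know of no earlier bound below $1$ for its dimension. The following theorem answers all three questions in the negative.

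\begin{thm}\label{th1}
\emph{(a)} For all $\alpha>0$ outside a set of Hausdorff dimension at most $1/10$ we have
\begin{equation}\label{lower}
\liminf_{x\to\infty}\ \pi_\alpha(x;u,v)\,\frac{(\log x)^2}{x}\geq \frac{v-u}{50}\qquad\text{for all } u<v.
\end{equation}
In particular, for these $\alpha$ and every real $\beta$, the number $\lfloor\alpha p+\beta\rfloor$ is prime for infinitely many primes $p$.

\emph{(b)} The asymptotic formula \eqref{asymp} holds for all $\alpha>0$ outside a set of Hausdorff dimension at most $4/21$.
\end{thm}

For regular fractals no restriction on the dimension is needed. A measure $\nu$ is called \emph{Ahlfors regular} if there is a $d>0$ such that $\nu([y-h,y+h])\asymp h^d$ for all $y$ in its support and all $0<h\le1$.

\begin{thm}\label{th2}
Let $\nu$ be an Ahlfors regular probability measure with compact support in $(0,\infty)$. Then \eqref{asymp} holds for $\nu$-almost all $\alpha$.
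\end{thm}

For example, \eqref{asymp} holds for almost every number whose expansion in a given base uses only two given digits.\\

\emph{Remark:} \quad We do not prove the conjecture for every irrational $\alpha$, and we do not expect the bounds $1/10$ and $4/21$ to be sharp. On the Riemann hypothesis both can be replaced by $0$, as we explain at the end of the paper.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We first reduce both theorems to one proposition. Its proof rests on a mean value theorem for Dirichlet polynomials with respect to a positive definite weight (Lemma \ref{lemmamv}). The section closes with a comparison between our argument and those for primes in almost all short intervals.\\

For a measure $\nu$ on $(0,\infty)$ write $\widehat\nu(t)=\int\alpha^{-it}\,d\nu(\alpha)$.

\begin{prop}\label{prop}
Let $\nu$ be a probability measure with compact support in $(0,\infty)$. Assume that for some integer $r\geq1$ and some $s>0$ we have
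\begin{equation}\label{energy}
\int_{-T}^{T}|\widehat\nu(t)|^{2r}\,dt\ll T^{1-s}\qquad (T\geq1).
\end{equation}
\emph{(a)} If $s>1/10$, then \eqref{lower} holds for $\nu$-almost all $\alpha$.

\noindent\emph{(b)} If $s>4/21$, then \eqref{asymp} holds for $\nu$-almost all $\alpha$.
\end{prop}

To deduce the theorems, let $\nu_r$ be the $r$-fold additive convolution of the image of $\nu$ under the logarithm. Comparison with the Fej\'er kernel bounds the integral in \eqref{energy} by
$$
\ll T\iint \min\big(1,(T|y-y'|)^{-2}\big)\,d\nu_r(y)\,d\nu_r(y').
$$
Hence, for $0<s<1$, condition \eqref{energy} follows from
\begin{equation}\label{corr}
(\nu_r\times\nu_r)\{(y,y'):|y-y'|\leq h\}\ll h^s\qquad(h>0).
\end{equation}
The exceptional sets in Theorem \ref{th1} are Borel sets, because it suffices to consider rational $u,v$. If one of them has dimension greater than $s$, then by Frostman's lemma it carries a compactly supported probability measure satisfying \eqref{corr} with $r=1$. So Proposition \ref{prop} implies Theorem \ref{th1}.

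Rossi and Shmerkin \cite{rs} proved that the $L^2$ dimension of the $r$-fold convolution of a compactly supported Ahlfors regular measure on $\mathbb R$ tends to $1$ as $r\to\infty$. The logarithm preserves Ahlfors regularity on compact subsets of $(0,\infty)$. Thus in the situation of Theorem \ref{th2} we have \eqref{corr} with $s=1/5$ for some $r$, and Theorem \ref{th2} follows as well.\\

It remains to prove Proposition \ref{prop}. Below, $\varepsilon>0$ is small and fixed, and $\tau(n)$ is the divisor function. We need the large value theorems of Huxley \cite{hux} and Jutila \cite{jut}.

\begin{lemma}\label{lemmalv}
Let $2\leq Y\leq T$ and $3/4\leq\sigma\leq1$, and let $F(t)=\sum_{n\asymp Y}c_nn^{it}$ with $c_n\ll1$. The measure of the set of $t\in[-T,T]$ with $|F(t)|\geq Y^\sigma$ is
\begin{equation}\label{huxley}
\ll (\log T)^{O(1)}\big(Y^{2-2\sigma}+TY^{4-6\sigma}\big).
\end{equation}
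For every fixed integer $k\geq1$ it is also
\begin{equation}\label{jutila}
\ll T^\varepsilon\big(Y^{2-2\sigma}+TY^{4-2/k-(6-2/k)\sigma}+TY^{k(6-8\sigma)}\big).
\end{equation}
\end{lemma}

The next lemma is a form of the reflection principle of the same two authors. For $\phi\in C_c^\infty(0,\infty)$ let $\widetilde\phi(w)=\int_0^\infty\phi(y)y^{w-1}dy$. This function is entire and decays rapidly in vertical strips. We write the functional equation of the zeta function as $\zeta(w)=\chi(w)\zeta(1-w)$.

\begin{lemma}\label{lemmarefl}
Fix $\phi\in C_c^\infty(0,\infty)$. Let $T\geq 2$, $|t|\leq T$, $M\geq1$ and $M'\geq T^{1+\varepsilon}/M$. Then
\begin{multline*}
\sum_n\phi(n/M)n^{it}=\widetilde\phi(1+it)M^{1+it}+O(T^{-10})\\
+\frac1{2\pi}\int_{\mathbb R}\widetilde\phi(\tfrac12+iy)\,\chi(\tfrac12+i(y-t))\,M^{1/2+iy}\sum_{l\leq M'}l^{-1/2+i(y-t)}\,dy .
\end{multline*}
The factor $\chi$ in the integral has modulus $1$.
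\end{lemma}

\begin{proof}
The sum equals $\frac1{2\pi i}\int_{(2)}\zeta(w-it)\widetilde\phi(w)M^w\,dw$. Move the line of integration to $\operatorname{Re}w=-1/2$, passing the pole at $w=1+it$, and insert $\zeta(w-it)=\chi(w-it)\sum_l l^{w-it-1}$. For the terms $l\leq M'$ move the line to $\operatorname{Re}w=1/2$. For the other terms move it to $\operatorname{Re}w=-H$, where they contribute $\ll_H T^{H+1/2}(MM')^{-H}$. Now take $H=11/\varepsilon$.
\end{proof}

The proof of the following lemma follows Heath-Brown's argument \cite{hb} for Dirichlet polynomials on difference sets. The point is that this argument uses only the positivity of the weight and of its Fourier transform.

\begin{lemma}\label{lemmamv}
Let $W:\mathbb R\to[0,1]$ be continuous and supported in $[-T,T]$. Assume that $\int W(t)e^{ity}dt\geq0$ for all real $y$, and that $\int W\leq R$, where $R\geq T^{2/3}$. Then for $1\leq N\leq T$ we have
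$$
U(N):=\frac1N\int\Big|\sum_{n\leq N}n^{it}\Big|^2W(t)\,dt\ll N+RT^{8\varepsilon}.
$$
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Write $\|F\|^2=\int|F|^2W$. Expanding the square gives the majorant principle
\begin{equation}\label{major}
\Big\|\sum c_nn^{it}\Big\|\leq\Big\|\sum C_nn^{it}\Big\|\qquad\text{whenever } |c_n|\leq C_n \text{ for all } n.
\end{equation}

Let $1\le N\leq M\leq T$ and $J=\lfloor M/N\rfloor$. Multiply $\sum_{n\leq N}n^{it}$ by $\sum_{j\leq J}\pm j^{it}$. On average over all choices of signs, the squared norm of the product is $JN\,U(N)$. Each product has length at most $M$ and coefficients bounded by $\tau(n)$. Thus \eqref{major} yields
\begin{equation}\label{mono}
U(N)\ll T^\varepsilon U(M)\qquad(1\leq N\leq M\leq T).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{major} also give
\begin{equation}\label{square}
U(N)^2\ll T^\varepsilon R\,U(N^2)\qquad(1\leq N\leq T^{1/2}).
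\end{equation}

Next let $T^{1/2}\leq N\leq T$, and put $Y=NT^{-2\varepsilon}$ and $M'=T^{1+3\varepsilon}/N$. Fix a non-negative $\phi\in C_c^\infty(0,\infty)$ with $\phi\geq1$ on $[1/2,1]$, and let $M$ run through the numbers $2^{-j}N\geq Y$ with $j\geq0$. By \eqref{major},
$$
\big(NU(N)\big)^{1/2}\leq\big(YU(Y)\big)^{1/2}+\sum_M\Big\|\sum_n\phi(n/M)n^{it}\Big\| .
$$
By \eqref{mono} we have $YU(Y)\ll T^{-\varepsilon}NU(N)$, so the first term on the right can be absorbed into the left-hand side. For the other terms we apply Lemma \ref{lemmarefl}, split the sum over $l$ dyadically, and use \eqref{major} and \eqref{mono}. This gives
$$
\Big\|\sum_n\phi(n/M)n^{it}\Big\|\ll M+M^{1/2}(\log T)\big(T^\varepsilon U(M')\big)^{1/2}.
$$
Summing over $M$, we arrive at
\begin{equation}\label{reflect}
U(N)\ll N+T^{2\varepsilon}U(T^{1+3\varepsilon}/N)\qquad(T^{1/2}\leq N\leq T).
\end{equation}

Take $N_0=T^{2/3+2\varepsilon}$, so that $T^{1+3\varepsilon}/N_0=N_0^{1/2}$. By \eqref{reflect} and \eqref{square},
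$$
U(N_0)\ll N_0+\big(T^{5\varepsilon}R\,U(N_0)\big)^{1/2},
$$
whence $U(N_0)\ll RT^{5\varepsilon}$. Now \eqref{mono} gives $U(N)\ll RT^{6\varepsilon}$ for $N\leq N_0$, and \eqref{reflect} covers the range $N>N_0$.
\end{proof}

From now on $\nu,r,s$ are as in Proposition \ref{prop}, and we may assume that $1/10<s\leq1/5$. Fix non-negative functions $\phi\in C_c^\infty(0,\infty)$ and $g\in C_c^\infty(\mathbb R)$. Let $\delta>0$ be small in terms of $s$, and let $\varepsilon$ be small in terms of $\delta$. Implied constants may depend on all these data, except that the constants in exponents of the form $O(\varepsilon)$ or $O(\delta)$ are absolute. For large $X$ we set
$$
L=\log X,\qquad T=X^{1+\varepsilon},\qquad T_0=\exp(L^{1/10}),\qquad z_0=\exp(L^{9/10}),\qquad z=X^\gamma,
$$
where
$$
\gamma=\tfrac3{16}\ \text{ in case (a)},\qquad\qquad \gamma=\tfrac13+\delta\ \text{ in case (b)}.
$$

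Let $\rho_y$ be the indicator function of the integers without prime factors $\leq y$. We use the fundamental lemma of the sieve in the following form (see \cite[Chapter 6]{ik}). For $y\ge2$ and $w\geq2$ there are weights $\lambda_e^\pm\in[-1,1]$, supported on squarefree $e\leq y^w$ composed of primes $\leq y$, such that
\begin{equation}\label{fund}
\sum_{e\mid n}\lambda_e^-\leq\rho_y(n)\leq\sum_{e\mid n}\lambda_e^+,\qquad
\sum_e\frac{\lambda_e^\pm}{e}=\big(1+O(\exp(-w))\big)\prod_{p\leq y}\Big(1-\frac1p\Big).
\end{equation}
We also use a standard consequence of the Vinogradov--Korobov zero-free region (see \cite[Chapter 1]{hsieve}). For $z_0\leq N\leq X$ and any interval $I\subset(N,2N]$,
\begin{equation}\label{vk}
\sum_{p\in I}p^{it}\ll N\exp\big(-\tfrac12L^{1/10}\big)\qquad(T_0\leq|t|\leq T).
\end{equation}

For real sequences $a=(a_n)$ and $b=(b_m)$, and for $\alpha$ in the support of $\nu$, define
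\begin{align*}
\cN(\alpha;a,b)&=\sum_{n,m}a_nb_m\,\phi\Big(\frac nX\Big)\,g\Big(X\log\frac m{\alpha n}\Big),\\
\cM(\alpha;b)&=\Big(\int g\Big)\sum_mb_m\,\frac m{\alpha X}\,\phi\Big(\frac m{\alpha X}\Big).
\end{align*}
Only terms with $n\asymp X$ and $m-\alpha n\ll1$ contribute to $\cN$. Both expressions depend only on the values $b_m$ with $X/C\leq m\leq CX$, where $C=C(\nu,\phi)$.

We use two sequences $a$. The first is $a_n^0=\one_{\PP}(n)\log n$, where $\PP$ is the set of primes, and for it we put $\kappa^0=1$. The second is
$$
a_n^+=2L\sum_{e\mid n}\lambda_e^+,\qquad\text{with}\qquad \kappa^+=2L\sum_e\frac{\lambda_e^+}e,
$$
where $\lambda^+$ comes from \eqref{fund} with $y=X^{1/200}$ and $w=2$. Then $a_n^0\leq a_n^+$ for $n\asymp X$, and $\kappa^+$ is bounded by an absolute constant. We write
$$
E^0(\alpha;b)=\cN(\alpha;a^0,b)-\cM(\alpha;b),\qquad E^+(\alpha;b)=\cN(\alpha;a^+,b)-\kappa^+\cM(\alpha;b).
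$$
A sequence $b$, which may depend on $X$, is called \emph{admissible} if
$$
\int|E^0(\alpha;b)|\,d\nu(\alpha)\ll XL^{-3}.
$$
Since trivially $E^0(\alpha;b)\ll L\sum_{X/C\le m\leq CX}|b_m|$, every sequence with
\begin{equation}\label{sparse}
\sum_{X/C\le m\leq CX}|b_m|\ll XL^{-4}
\end{equation}
is admissible.\\

By a \emph{spectrum} we mean a set of the form
$$
\cT=\big\{t:~T_0\leq|t|\leq T,~|f(t)|\geq L^{-10}\big\},\qquad f(t)=\int\vartheta(\alpha)\alpha^{-it}\,d\nu(\alpha),
$$
where $\vartheta$ is a Borel function with $|\vartheta|\leq1$. All estimates below are uniform in $\vartheta$.

The function $\Delta(t)=\max(0,1-|t|/(2T))$ has a non-negative Fourier transform. So if $|c_n|\leq1$, then on expanding both the sum and the integrals defining $f$ we find that
$$
\int\Big|\sum_{n\leq N}c_nn^{it}\Big|^2|f(t)|^{2r}\Delta(t)\,dt\leq\int\Big|\sum_{n\leq N}n^{it}\Big|^2|\widehat\nu(t)|^{2r}\Delta(t)\,dt .
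$$
By \eqref{energy}, Lemma \ref{lemmamv} applies to $W=|\widehat\nu|^{2r}\Delta$, with $2T$ in place of $T$ and $R\asymp T^{1-s}$. Consequently every spectrum satisfies
\begin{equation}\label{mv}
\int_{\cT}\Big|\sum_{n\leq N}c_nn^{it}\Big|^2dt\ll L^{20r}N^2+NX^{1-s+O(\varepsilon)}\qquad(1\leq N\ll X,\ c_n\ll1).
\end{equation}
In particular its measure is $|\cT|\ll X^{1-s+O(\varepsilon)}$.\\

The first of the next three lemmas reduces admissibility to a mean value estimate over spectra. The other two prove this estimate for Type I and Type II sums. After their proofs we return to Proposition \ref{prop}.

\begin{lemma}\label{lemmared}
Let $b$ be supported on $m\ll X$ with $b_m\ll\tau(m)$, and put $B(t)=\sum_mb_mm^{it}$. Then
\begin{equation}\label{eplus}
\int|E^+(\alpha;b)|\,d\nu(\alpha)\ll XL^{-3}.
\end{equation}
Moreover, $b$ is admissible provided that every spectrum $\cT$ satisfies
\begin{equation}\label{crit}
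\int_{\cT}|B(t)|^2\,dt\ll X^2L^{-10}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemmaI}
Fix $\phi_1\in C_c^\infty(0,\infty)$, and let $|c_d|\leq1$. Then \eqref{crit} holds for
$$
B(t)=\sum_{d\leq X^{(1-\delta)/2}}c_d\sum_l\phi_1(dl/X)(dl)^{it}.
$$
\end{lemma}

\begin{lemma}\label{lemmaII}
Let $z_0\leq N\leq z$, let $I\subset(N,2N]$ be an interval, and put
$$
P(t)=\sum_{p\in I}p^{it},\qquad G(t)=\sum_{l\asymp X/N}c_ll^{it},
$$
where $c_l\ll1$. Then $\int_{\cT}|P(t)G(t)|^2\,dt\ll X^2L^{-12}$ for every spectrum $\cT$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemmared}]
Let $(a,\kappa,E)$ be either $(a^0,\kappa^0,E^0)$ or $(a^+,\kappa^+,E^+)$. Write $g(\xi)=\int\widehat g(t)e^{it\xi}dt$ and $A(t)=\sum_na_n\phi(n/X)n^{-it}$. Fourier and Mellin inversion give
\begin{align*}
\cN(\alpha;a,b)&=\frac1X\int\widehat g(t/X)\,A(t)B(t)\alpha^{-it}\,dt,\\
\cM(\alpha;b)&=\frac1X\int\widehat g(0)\,X^{1-it}\widetilde\phi(1-it)B(t)\alpha^{-it}\,dt .
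\end{align*}
For $a=a^+$ we apply Lemma \ref{lemmarefl} for each $e\leq X^{1/100}$, with $M=X/e$ and $M'=T^{1+\varepsilon}/M$. Estimating the sum over $l$ trivially, we obtain
\begin{equation}\label{aplus}
A(t)=\kappa^+X^{1-it}\widetilde\phi(1-it)+O(X^{0.52})\qquad(|t|\leq T).
\end{equation}
For $a=a^0$ we use the prime number theorem instead. In both cases
$$
A(t)=\kappa X^{1-it}\widetilde\phi(1-it)+O\big(X\exp(-L^{1/3})\big)\qquad(|t|\leq T_0).
$$
Since $B(t)\ll XL$, and since $\widehat g$ and $\widetilde\phi$ decay rapidly, it follows that
$$
E(\alpha;b)=\frac1X\int_{T_0\leq|t|\leq T}\widehat g(t/X)A(t)B(t)\alpha^{-it}\,dt+O(XL^{-10}).
$$
Let $\vartheta(\alpha)$ be the sign of $E(\alpha;b)$, and let $f$ and $\cT$ be the corresponding function and spectrum. Then
\begin{equation}\label{L1}
\int|E(\alpha;b)|\,d\nu(\alpha)\leq\frac1X\int_{T_0\leq|t|\leq T}|\widehat g(t/X)A(t)B(t)f(t)|\,dt+O(XL^{-10}).
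\end{equation}

The classical mean value theorem for Dirichlet polynomials shows that
$$
\int|\widehat g(t/X)||B(t)|^2dt\ll X^2L^3,\qquad \int|\widehat g(t/X)||A(t)|^2dt\ll\begin{cases}X^2L&\text{if }a=a^0,\\ X^2L^5&\text{if }a=a^+.\end{cases}
$$
By the Cauchy--Schwarz inequality, the points $t\notin\cT$ therefore contribute $\ll XL^{-6}$ to \eqref{L1}. If $a=a^0$ and \eqref{crit} holds, then the points $t\in\cT$ contribute $\ll XL^{-4}$. If $a=a^+$, then \eqref{aplus} and $s>1/10$ give
$$
\int_{\cT}|A(t)|^2\,dt\ll X^2/T_0+X^{1.04}|\cT|\ll X^2/T_0,
$$
so the points $t\in\cT$ again contribute $\ll XL^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaI}]
Let $B_D$ be the part of $B$ with $D<d\leq2D$. We apply Lemma \ref{lemmarefl} with $M=X/d$, using the same value $M'=2DT^{1+\varepsilon}/X$ for all $d$. Replacing the sum over $l$ by its complex conjugate, we find for $|t|\leq T$ that
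$$
B_D(t)\ll\frac X{1+|t|}+1+X^{1/2}\int_{\mathbb R}\Big|\sum_{D<d\leq2D}\ \sum_{l\leq M'}c_d\,(dl)^{-1/2+i(t-y)}\Big|\frac{dy}{1+y^2}.
$$
The double sum is a Dirichlet polynomial of length $\ll X^{1-\delta+3\varepsilon}$ whose $n$-th coefficient is $\ll X^\varepsilon n^{-1/2}$. We split it dyadically and apply \eqref{mv}. This gives
$$
\int_{\cT}|B_D(t)|^2\,dt\ll X^2/T_0+X^{1+O(\varepsilon)}\big(X^{1-\delta}+X^{1-s}\big)\ll X^2/T_0 .
$$
There are $O(L)$ dyadic ranges for $d$, and \eqref{crit} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaII}]
If $N\leq X^{s/2}$, then $\int_{\cT}|G|^2\ll L^{20r}(X/N)^2$ by \eqref{mv}, and the assertion follows from \eqref{vk}. So assume that $N>X^{s/2}$.

Let $F(t)=\sum_{n\asymp Y}c'_nn^{it}$ have bounded coefficients, where
\begin{equation}\label{range}
X^{1-\gamma-\delta}\leq Y\leq X^{1-\delta}.
\end{equation}
We claim that
\begin{equation}\label{claim}
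\big|\{t\in\cT:|F(t)|\geq Y^\sigma\}\big|\ll L^{O(1)}X^{(2-\delta)(1-\sigma)}\qquad(1/2\leq\sigma\leq1).
\end{equation}
In case (a) put
$$
\gamma_0=\tfrac3{16},\qquad k=6,\qquad\sigma_0=\tfrac{23}{30}.
$$
In case (b) put $\gamma_0=1/3$ and $k=3$, and choose $\sigma_0$ with $11/14<\sigma_0<(1+3s)/2$. This is possible because $s>4/21$. In both cases $Y\geq X^{1-\gamma_0-2\delta}$ and
\begin{equation}\label{sigma0}
\gamma_0(2\sigma_0-1)<s.
\end{equation}

For $\sigma\geq9/10$ we have $T\leq Y^{4\sigma-2}$. So the first term in \eqref{huxley} dominates, and \eqref{claim} follows from $Y\le X^{1-\delta}$.

For $\sigma\leq9/10$, a term $X^{O(\varepsilon)}Y^{2-2\sigma}$ is acceptable in \eqref{claim}, since $\varepsilon$ is small in terms of $\delta$. A term $X^{2-2\sigma+\eta+O(\delta)}$ is acceptable as well, provided that $\eta$ is bounded above by a negative number depending only on $s$. If $\sigma\leq\sigma_0$, then \eqref{mv} bounds the measure in \eqref{claim} by
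$$
\ll L^{20r}Y^{2-2\sigma}+X^{1-s+O(\varepsilon)}Y^{1-2\sigma}.
$$
The second term has $\eta=\gamma_0(2\sigma-1)-s$, which is acceptable by \eqref{sigma0}. If $\sigma_0\leq\sigma\leq9/10$, we use \eqref{jutila}. Its second and third terms have
\begin{align*}
\eta&=\frac{95-125\sigma}{48}\quad\text{and}\quad\eta=\frac{113-148\sigma}{4}&&\text{in case (a)},\\
\eta&=\frac{11-14\sigma}{9}\quad\text{and}\quad\eta=11-14\sigma&&\text{in case (b)}.
\end{align*}
All four expressions are decreasing in $\sigma$ and negative at $\sigma=\sigma_0$. This proves \eqref{claim}.

Since $X^{s/2}<N\leq X^\gamma$, the number $Y=X/N$ satisfies \eqref{range}. So does $Y=N^j$ for some integer $1\leq j\leq20$. Hence \eqref{claim} applies both to $G$ and to $P^j$. If $|P(t)G(t)|\geq X^\sigma$, then $|G(t)|\geq(X/N)^\sigma$ or $|P(t)^j|\geq(N^j)^\sigma$. Therefore, for $1/2\le\sigma\le1$, the points $t\in\cT$ with $X^\sigma\leq|P(t)G(t)|<2X^\sigma$ contribute
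$$
\ll L^{O(1)}X^{2-\delta(1-\sigma)}
$$
to the integral. By \eqref{vk}, such points exist only if $X^{\sigma-1}\ll\exp(-\frac12L^{1/10})$. The points with $|P(t)G(t)|\leq X^{1/2}$ contribute at most $X|\cT|$. Summing over $O(L)$ values of $\sigma$ proves the lemma.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop}]
Put $Q=X^{1/2-\delta}$ and
$$
\theta(m)=1-\#\{p\mid m:~z<p\leq Q\},\qquad \cB=\{p_1p_2\leq CX:~p_1,p_2>Q\}.
$$
Then $\theta(m)\ll1$ for $m\ll X$. By Mertens' theorem we have $\#\cB=O(\delta X/L)$ for large $X$. Here and in the rest of the proof, the constants in terms $O(\delta X/L)$ do not depend on $\delta$.

A composite number $m\leq CX$ either has a prime factor $\leq Q$ or lies in $\cB$. Hence
\begin{equation}\label{minorant}
\one_{\PP}(m)\geq\theta(m)\rho_z(m)-\one_{\cB}(m)\qquad(X/C\leq m\leq CX).
\end{equation}
In case (b), a composite $m$ in this range with $\rho_z(m)=1$ is a product of two primes, at most one of which is $\leq Q$. So in that case \eqref{minorant} is an equality.\\

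We show that $\theta\rho_z$ is admissible, by treating $\theta\rho_{z_0}$ and $\theta\cdot(\rho_{z_0}-\rho_z)$ separately. First,
$$
\theta(m)\rho_{z_0}(m)=\rho_{z_0}(m)-\sum_{\substack{p\mid m\\ z<p\leq Q}}\rho_{z_0}(m/p).
$$
On the right, replace $\rho_{z_0}$ by the upper bound sieve from \eqref{fund} with $y=z_0$ and $y^w=X^{\delta/2}$. By comparison with the lower bound sieve, the absolute values of the resulting errors for $m\leq CX$ add up to
$$
\ll XL\exp(-\delta L^{1/10}/2)+QX^{\delta/2}.
$$
So the errors satisfy \eqref{sparse}. The new sequence has the form $\sum_{d\mid m}c_d$, where $|c_d|\leq1$ and $c_d=0$ for $d>X^{(1-\delta)/2}$. We may multiply it by $\phi_1(m/X)$, where $\phi_1=1$ on $[1/C,C]$. It is then admissible by Lemmas \ref{lemmared} and \ref{lemmaI}.

For the second sequence we use Ramar\'e's identity, as in \cite{mr}. Let $j(l)$ be the number of primes in $(z_0,z]$ which divide $l$. Then
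$$
\theta(m)\big(\rho_{z_0}(m)-\rho_z(m)\big)=\sum_{\substack{m=pl\\ z_0<p\leq z}}\frac{\theta(l)\rho_{z_0}(l)}{1+j(l)},
$$
unless $p^2\mid m$ for some $p>z_0$. Both sides are bounded, and there are $\ll X/z_0$ exceptions $m\le CX$, so the difference satisfies \eqref{sparse}. Split the range of $p$ into $O(L)$ intervals $I\subset(N,2N]$. For each of them we may restrict $l$ to $[X/(2CN),CX/N]$. By Lemma \ref{lemmaII} and the triangle inequality, the resulting sequence satisfies \eqref{crit}. Thus it is admissible, and so is $\theta\rho_z$.\\

Now let $X$ run through the powers of $2$. Then $\sum_XL^{-2}<\infty$. Hence the admissibility of $\theta\rho_z$, together with \eqref{eplus} for $b=\one_{\cB}$, shows that for $\nu$-almost all $\alpha$
$$
E^0(\alpha;\theta\rho_z)=o(X/L)\qquad\text{and}\qquad E^+(\alpha;\one_{\cB})=o(X/L).
$$
For such $\alpha$ and large $X$ we have
$$
0\leq\cN(\alpha;a^0,\one_{\cB})\leq\cN(\alpha;a^+,\one_{\cB})=O(\delta X/L).
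$$
So \eqref{minorant} gives
\begin{equation}\label{almost}
\cN(\alpha;a^0,\one_{\PP})\geq\cM(\alpha;\theta\rho_z)+O(\delta X/L),
\end{equation}
with equality in case (b).

Next we show that, for large $X$,
\begin{equation}\label{mainterm}
\cM(\alpha;\theta\rho_z)=c\,\frac XL\iint\phi(y)g(\xi)\,\alpha y\,dy\,d\xi+O(\delta X/L),
\end{equation}
where $c>1/50$ in case (a) and $c=1$ in case (b). In case (b) this follows from the equality in \eqref{minorant} and the prime number theorem. In case (a) we use Buchstab's formula $\sum_{l\leq z^w}\rho_z(l)\sim\omega(w)z^w/\log z$, which holds uniformly for $2\leq w\leq6$. It yields \eqref{mainterm} with
$$
c=\frac{16}3\left(\omega\Big(\frac{16}3\Big)-\int_{3/16}^{1/2}\omega\Big(\frac{16(1-y)}3\Big)\frac{dy}y\right).
$$
Buchstab's function satisfies $\omega(w)\leq0.5672$ for $w\geq2$ and $\omega(w)\geq0.5607$ for $w\geq3$ (see \cite{cg}). Since $\log(8/3)<0.981$, we get
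$$
c\geq\tfrac{16}{3}\,(0.5607-0.5672\cdot0.981)>\tfrac1{50}.
$$

We combine \eqref{almost} and \eqref{mainterm} for a sequence of values $\delta\to0$. We do this for countably many pairs $\phi,g$, chosen to approximate the indicator functions of all rectangles with rational corners from above and from below. Consider the measures
$$
\frac LX\sum_{p,q}(\log p)\cdot\Big(\text{unit mass at }(y,\xi)=\Big(\frac pX,\,X\log\frac q{\alpha p}\Big)\Big)
$$
on $(0,\infty)\times\mathbb R$. For $\nu$-almost all $\alpha$, the mass they give to any relatively compact Jordan measurable set $\Omega$ has lower limit at least $c\iint_\Omega\alpha y\,dy\,d\xi$. In case (b) it converges to this value.

On compact sets we have $q-\alpha p=\alpha y\xi+O(1/X)$ and $\log p\sim L$. Take $\Omega=\{1<y\leq y_0,\ u<\alpha y\xi\leq v\}$ with $1<y_0\leq2$. We obtain
$$
\pi_\alpha(y_0X;u,v)-\pi_\alpha(X;u,v)\geq\big(c\,(y_0-1)(v-u)+o(1)\big)\frac X{L^2},
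$$
with equality in case (b). By monotonicity this holds uniformly in $y_0$. Summing over dyadic blocks gives \eqref{lower} in case (a) and \eqref{asymp} in case (b). This proves Proposition \ref{prop}, and with it Theorems \ref{th1} and \ref{th2}.
\end{proof}

Finally we compare the argument with the theory of primes in short intervals. Suppose that, at scale $1/X$, the measure $\nu$ is uniform on a single interval of length $X^{s-1}$. Averaging over $\alpha$ then amounts to counting primes in intervals of length about $X^s$, and $\widehat\nu$ is concentrated on $|t|\ll X^{1-s}$. In this case \eqref{mv} is essentially the classical mean value theorem. Our combination of a sieve minorant with large value estimates follows Harman's treatment \cite{h82} of primes in almost all short intervals. The use of Type I sums up to $X^{1/2}$ and Type II sums up to $X^{1/3}$ in case (b) goes back to Duke, Friedlander and Iwaniec \cite{dfi}.

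For a general measure of dimension $s$, the function $\widehat\nu$ is still large only on a set of measure about $X^{1-s}$. But this set may be scattered over all of $[-X,X]$, and for arbitrary sets of that size an estimate like \eqref{mv} is a form of Montgomery's large value conjecture. Our sets are not arbitrary, because they come from a positive definite weight. This allows us to compare the mean values at different lengths, and Lemma \ref{lemmamv} shows that the scattering costs almost nothing. The large value theorems, on the other hand, have to be applied on the full range $|t|\leq T$. The number $\frac4{21}=\frac13(2\cdot\frac{11}{14}-1)$ marks the point where \eqref{mv} meets Jutila's estimate.

On the Riemann hypothesis no decomposition of the primes is needed. For $b_m=\phi_1(m/X)\one_{\PP}(m)$ we then have $B(t)\ll X/|t|+X^{1/2+\varepsilon}$ in the range $1\leq|t|\leq T$. So \eqref{crit} holds for every $s>0$, once $\varepsilon$ is small enough. The admissibility criterion in Lemma \ref{lemmared} does not use the assumption $s>1/10$, and hence \eqref{asymp} then holds outside a set of Hausdorff dimension zero.

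\end{document}
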